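\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xmp}[thm]{Example}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\qs}{\fq^{F\text{-}\mathrm{lim}}}
\newcommand{\qlim}{\fq^{\mathrm{lim}}}
\newcommand{\qt}{\widetilde{\fq}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\fm}}
\newcommand{\rperf}{R_{\mathrm{perf}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\title{A short proof of the Buchsbaum criteria for Frobenius closure}
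\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the characterization of $F$-Buchsbaum rings due to Goel, Maddox, Miller, Quy and Simpson, by applying the long exact sequence of Koszul cohomology to a single complex. The argument removes the $F$-finiteness hypothesis and uses no theorem about Buchsbaum rings. We also show by example that the derived category criterion has to be read over a regular ring presenting the given ring.
\end{abstract}

\maketitle

\section{Introduction}

A Noetherian local ring $(R,\fm,k)$ of dimension $d$ is \emph{Buchsbaum} when $\ell(R/\fq)-e(\fq)$ takes the same value on all parameter ideals $\fq$; the standard reference is \cite{SV86}. Schenzel \cite{Sch82} expressed this property through the truncation $\tau^{<d}\RG R$. In prime characteristic, Ma and Quy \cite{MQ22} proved a parallel theorem for tight closure, using a truncation introduced in \cite{BMS18}.

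Goel, Maddox, Miller, Quy and Simpson \cite{GMMQS26} found the version for Frobenius closure. It concerns the sum
\[
\qs:=\fq^F+\qlim
\]
of the Frobenius closure and the limit closure of $\fq$. The purpose of this article is to give a short proof of their main theorem, in the following stronger form.

\begin{Theoremx}[Theorem \ref{thm:main}; cf. {\cite[Theorems 3.9 and 4.1]{GMMQS26}}]\label{thm:A}
Let $(R,\fm,k)$ be an excellent unmixed local ring of prime characteristic $p$ and dimension $d>0$. Let $A$ be a regular local ring mapping onto $R$ or onto $\widehat R$. Consider the following conditions, in which $\fq$ runs over the parameter ideals of $R$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $e(\fq)-\ell(R/\qs)$ is constant.
\item\label{b} $\ell(\qs/\fq)$ is constant.
\item\label{c} $\fm\,\qs\subseteq\fq$ for every $\fq$.
\item\label{d} $\tau^{<d,F}\RG R$ is isomorphic in $D(A)$ to a complex of $k$-vector spaces.
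\end{enumerate}
Then \ref{a} $\Leftrightarrow$ \ref{b} $\Rightarrow$ \ref{d} $\Rightarrow$ \ref{c}. If $R$ is weakly $F$-nilpotent, the four conditions are equivalent.
\end{Theoremx}

Rings satisfying \ref{a} are called \emph{$F$-Buchsbaum}. In \cite{GMMQS26} the equivalence of the four conditions also requires $R$ to be $F$-finite, and every implication involving \ref{d} requires weak $F$-nilpotence. The assumption $d>0$ is part of their definition of an $F$-Buchsbaum ring.

Condition \ref{d} needs a comment. It is formulated in \cite{GMMQS26} in $D(R)$. The proof there, however, obtains the splitting from a complex $\mathbf R\Hom_A(k,-)$, so what it yields is an isomorphism in $D(A)$. The $D(R)$ condition implies \ref{d}, so the implications \emph{out of} \ref{d} hold in either reading. The implications \emph{into} \ref{d} are false in $D(R)$, even for $F$-finite weakly $F$-nilpotent domains (Example \ref{ex}). Thus nothing is lost by working over $A$.

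The proof in \cite{GMMQS26} uses a different method for each implication. It draws on standard systems of parameters, pseudo-Buchsbaum rings, a decomposition of $\qlim/\fq$, uniform Frobenius test exponents \cite{HKSY06}, the Buchsbaum property of $F^e_*R/R$, the surjectivity criterion, Schenzel's criterion, and relative Frobenius and tight closures. We use none of these. Apart from textbook material, we quote only the inequality $e(\fq)\geq \ell(R/\qlim)$ and two classical tests for finite length of local cohomology (Theorem \ref{thm:quoted}).

The idea is that all four conditions are governed by the Koszul cohomology of $T=\tau^{<d,F}\RG R$. Each of \ref{a}, \ref{b} and, for weakly $F$-nilpotent rings, \ref{c} forces every system of parameters to satisfy
\begin{equation}\tag{$\star$}\label{star}
x_{s+1}\,H^i(x_1,\dots,x_s;T)=0\qquad\text{for }0\le s<i\le d.
\end{equation}
One induction shows that \eqref{star} splits $T$, and the other conditions can be read off from a split complex.

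Several ingredients have precedents. Tensoring a truncation with a Koszul complex is done in \cite{MQ22} and \cite[Theorem 4.5]{GMMQS26}, by way of a big Cohen--Macaulay algebra. Comparing a parameter ideal with a deep one, where the relevant lengths are maximal, is how both papers treat the numerical conditions. Propositions \ref{prp:count} and \ref{prp:split} are analogues for complexes of Trung's description of standard parameters and of the surjectivity criterion \cite{SV86,Tru86}. The step from surjectivity to a splitting is Schenzel's.

Section \ref{sec:prelim} fixes notation and settles finiteness. Section \ref{sec:koszul} studies the Koszul cohomology of $T$, and Section \ref{sec:main} deduces Theorem \ref{thm:A}. Section \ref{sec:ex} contains the example, which is not needed for the proof.

\section{Preliminaries}\label{sec:prelim}

We keep the hypotheses of Theorem \ref{thm:A}. Since $R$ is excellent, $\widehat R$ is unmixed. Every parameter ideal of $\widehat R$ is extended from one of $R$. Completion does not change $e(\fq)$, the quotients of $R$ by $\fq$, $\fq^F$ and $\qlim$, the complex $\RG R$, or the Frobenius action on its cohomology. After completing if necessary, we therefore assume that $(A,\fn)$ maps onto $R$.

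Throughout, $\ux=x_1,\dots,x_d$ is a system of parameters, $\fq=(\ux)$, and $\ux^n=x_1^n,\dots,x_d^n$.

\subsection{Closures of parameter ideals}
The \emph{Frobenius closure} $\fq^F$ consists of the $r\in R$ with $r^{p^e}\in\fq^{[p^e]}$ for some $e$. The \emph{limit closure} $\qlim$ is the kernel of the canonical map
\[
\theta_{\ux}\colon R\to R/\fq\to\varinjlim_n R/(\ux^n)=H^d_\fm(R).
\]
Frobenius acts on each $H^i_\fm(R)$, and $R$ is \emph{weakly $F$-nilpotent} if for $i<d$ every element is killed by some $F^e$. Let $N=0^F_{H^d_\fm(R)}$ be the submodule of elements of $H^d_\fm(R)$ killed by some $F^e$. Put
\[
\qt:=\theta_{\ux}^{-1}(N),\qquad N_{\ux}:=\theta_{\ux}(\fq^F)\cong\qs/\qlim .
\]
The formula $F^e\theta_{\ux}(r)=\theta_{\ux^{p^e}}(r^{p^e})$ gives $N_{\ux}\subseteq N$. Hence $\qs\subseteq\qt$, with equality if $N_{\ux}=N$.

\begin{lem}[cf. {\cite[Lemma 3.2]{GMMQS26}}]\label{lem:union}
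Replacing the $x_i$ by powers can only enlarge $N_{\ux}$, and $N=\bigcup_nN_{\ux^n}$.
\end{lem}

\begin{proof}
Let $\ux'=x_1^{n_1},\dots,x_d^{n_d}$ and $u=\prod x_i^{n_i-1}$. Then $\theta_{\ux}(r)=\theta_{\ux'}(ur)$ and $u\fq^F\subseteq(\ux')^F$, which proves the first claim. If $F^e$ kills $\theta_{\ux^n}(r)$, then $((x_1\cdots x_d)^mr)^{p^e}\in(\ux^{n+m})^{[p^e]}$ for $m\gg0$. Thus $\theta_{\ux^n}(r)\in N_{\ux^{n+m}}$.
\end{proof}

\subsection{Truncations and Koszul cohomology}
The \emph{$F$-truncation} $T=\tau^{<d,F}\RG R$ is defined by the exact triangle
\[
T\to\RG R\to (H^d_\fm(R)/N)[-d]\xrightarrow{+1}.
\]
So $h^i(T)$ is $H^i_\fm(R)$ for $i<d$, is $N$ for $i=d$, and is zero for $i>d$. As $R$ is unmixed and $d>0$, we have $h^i(T)=0$ for $i\le0$.

For a sequence $\uy=y_1,\dots,y_n$, let $K(\uy)$ be the exterior algebra on generators $e_1,\dots,e_n$ of degree $1$, with differential $\sum y_je_j\wedge-$. For a complex $X$, let $H^i(\uy;X)$ be the $i$th cohomology of $K(\uy;X):=K(\uy)\otimes X$. It is killed by every $y_j$, and it equals $h^i(X)$ if $\uy$ is empty. Adjoining an element $z$ gives exact sequences
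\begin{equation}\label{eq:ses}
0\to \frac{H^{i-1}(\uy;X)}{zH^{i-1}(\uy;X)}\xrightarrow{\ \iota\ }H^i(\uy,z;X)\xrightarrow{\ \pi\ }\bigl(0:_{H^i(\uy;X)}z\bigr)\to0,
\end{equation}
where $\iota$ multiplies by the new exterior generator and $\pi$ sets it to zero.

\subsection{Finiteness conditions}
The ring $R$ is \emph{generalized Cohen--Macaulay} if $H^i_\fm(R)$ has finite length for $i<d$. We use the following facts, which hold for excellent unmixed local rings of any characteristic.

\begin{thm}\label{thm:quoted}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{q1} (Serre; see \cite[Theorem 4.7.6]{BH93}) $e(\fq)=\sum_i(-1)^{d-i}\ell(H^i(\ux;R))$.
\item\label{q2} (\cite[Lemma 2.3]{CHL99}, \cite[Corollary 3.3]{CN03}) The difference $e(\fq)-\ell(R/\qlim)$ is nonnegative. If it is bounded as $\fq$ varies, then $R$ is generalized Cohen--Macaulay.
\item\label{q3} (\cite{CTS78}; see \cite[Appendix, Proposition 16]{SV86}) Suppose there is an integer $c$ such that $\fm^c((x_1,\dots,x_{i-1}):x_i)\subseteq(x_1,\dots,x_{i-1})$ for all $\ux$ and all $i$. Then $R$ is generalized Cohen--Macaulay.
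\end{enumerate}
\end{thm}

\begin{lem}[cf. {\cite[Lemma 2.4 and Theorem 3.6]{GMMQS26}, \cite[Theorem 5.12]{TT15}}]\label{lem:finite}
Each of the conditions \ref{a}--\ref{d} implies that the cohomology of $T$ has finite length.
\end{lem}

\begin{proof}
The cohomology of $T$ is Artinian, so it suffices to kill it by a power of $\fm$. For \ref{d} this is clear. For the other conditions, by Lemma \ref{lem:union}, it suffices to show that $R$ is generalized Cohen--Macaulay and that one power of $\fm$ kills every $N_{\ux}$.

The quantity in \ref{a} is the sum of $e(\fq)-\ell(R/\qlim)\geq 0$ and $\ell(N_{\ux})$. Under \ref{a} both summands are bounded, and Theorem \ref{thm:quoted}\ref{q2} applies.

Under \ref{b} or \ref{c}, there is a $c$ with $\fm^c\qs\subseteq\fq$ for all $\fq$, so $\fm^cN_{\ux}=0$. An element $r$ of $(x_1,\dots,x_{i-1}):x_i$ lies in $(x_1,\dots,x_{i-1},x_i^n,\dots,x_d^n)^{\lim}$ for every $n$. Krull's intersection theorem now gives $\fm^cr\subseteq(x_1,\dots,x_{i-1})$, and Theorem \ref{thm:quoted}\ref{q3} applies.
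\end{proof}

\section{Koszul cohomology of the \texorpdfstring{$F$}{F}-truncation}\label{sec:koszul}

\subsection{Closures and lengths}
We first find the ideal $\qt$ in the Koszul cohomology of $T$.

\begin{lem}\label{lem:dict}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{d1} $H^d(\ux;T)\cong\qt/\fq$, and $H^i(\ux;T)\cong H^i(\ux;R)$ for $i<d$.
\item\label{d2} If $R$ is weakly $F$-nilpotent, then $\fq^F=\qs=\qt$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be any $R$-module and $Q$ a quotient of $H^d_\fm(M)$, and form the triangle $X\to\RG M\to Q[-d]\xrightarrow{+1}$. The cohomology of $K(\ux;M)$ is $\fm$-power torsion, so $K(\ux;\RG M)\simeq K(\ux;M)$. We obtain exact sequences
\[
H^{i-d-1}(\ux;Q)\to H^i(\ux;X)\to H^i(\ux;M)\to H^{i-d}(\ux;Q).
\]
For $i=d$ the last map lands in $H^0(\ux;Q)\subseteq Q$ and is induced by the canonical map $M/\fq M\to H^d_\fm(M)$. Indeed, both come from the unique lift in $D(R)$ of the projection $K(\ux;M)\to M$ to $\RG M$. A module has no Koszul cohomology in negative degrees, so
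\[
H^d(\ux;X)\cong\ker(M/\fq M\to Q),\qquad H^i(\ux;X)\cong H^i(\ux;M)\quad(i<d).
\]
Taking $M=R$ and $Q=H^d_\fm(R)/N$ proves \ref{d1}.

For \ref{d2}, take $M=\rperf=\varinjlim(R\xrightarrow{F}R\xrightarrow{F}\cdots)$ and $Q=H^d_\fm(M)$. Since $H^i_\fm(M)=\varinjlim_FH^i_\fm(R)$, the hypothesis says that $X=0$. Thus $M/\fq M$ embeds in $Q$. As $N$ maps to zero in $Q$, the ideal $\qt$ maps into $\fq\rperf$. This means that $\qt\subseteq\fq^F$.
\end{proof}

Given $\ux$, write $H^i_s:=H^i(x_1,\dots,x_s;T)$. Call $\ux$ \emph{split} if $x_{s+1}H^i_s=0$ for all $i$ and all $0\le s<d$. When the cohomology of $T$ has finite length, so does every $H^i_s$, and for $0\le s<d$ we put
\[
a^i_s:=\ell\bigl(0:_{H^i_s}x_{s+1}\bigr),\qquad b^i_s:=\sum_j\binom sj\ell\bigl(h^{i-j}(T)\bigr).
\]
The numbers $b^i_s$ do not depend on $\ux$.

\begin{prp}\label{prp:count}
Suppose that the cohomology of $T$ has finite length.
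\begin{enumerate}[label=(\roman*)]
\item\label{c1} $\ell(\qt/\fq)=a^{d-1}_{d-1}+a^d_{d-1}$ and $e(\fq)-\ell(R/\qt)=a^d_{d-1}$.
\item\label{c2} $a^i_s\le b^i_s$ for all $i$ and $s$, with equality if $\ux$ is split.
\item\label{c3} If $a^d_{d-1}=b^d_{d-1}$, then $\ux$ satisfies \eqref{star}.
\end{enumerate}
\end{prp}

\begin{proof}
The kernel and cokernel of an endomorphism of a finite length module have the same length. So \eqref{eq:ses} gives $\ell(H^i_s)=a^{i-1}_{s-1}+a^i_{s-1}$ for $1\le s\le d$. By Lemma \ref{lem:dict}\ref{d1}, the case $i=s=d$ is the first formula in \ref{c1}. By the same lemma, Serre's formula telescopes to $e(\fq)=\ell(R/\fq)-a^{d-1}_{d-1}$, which gives the second formula.

Next, $a^i_0\le\ell(H^i_0)=b^i_0$, and by induction on $s$,
\[
a^i_s\le\ell(H^i_s)=a^{i-1}_{s-1}+a^i_{s-1}\le b^{i-1}_{s-1}+b^i_{s-1}=b^i_s .
\]
Thus equality holds at $(s,i)$ exactly when $x_{s+1}H^i_s=0$ and, if $s>0$, equality holds at $(s-1,i-1)$ and $(s-1,i)$. This proves \ref{c2}. Descending in this way from $(d-1,d)$ reaches every $(s,i)$ with $0\le s<i\le d$, which proves \ref{c3}.
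\end{proof}

\subsection{A splitting criterion}

\begin{prp}\label{prp:split}
If every system of parameters satisfies \eqref{star}, then \ref{d} holds.
\end{prp}

\begin{proof}
Choose a regular system of parameters $\uy=y_1,\dots,y_n$ of $A$, any $d$ members of which form a system of parameters of $R$. This is possible by prime avoidance: take $y_j\in\fn$ outside $\fn^2+(y_1,\dots,y_{j-1})$, with image outside the minimal primes of all ideals of $R$ generated by fewer than $d$ of $y_1,\dots,y_{j-1}$.

For $J\subseteq\{1,\dots,n\}$ put $H^i(J):=H^i((y_j)_{j\in J};T)$. For $j\in J$ we have the maps
\[
H^{i-1}(J\smallsetminus\{j\})\xrightarrow{\ \iota_j\ }H^i(J)\xrightarrow{\ \pi_j\ }H^i(J\smallsetminus\{j\})
\]
from \eqref{eq:ses}, and $\pi_j\iota_l=\iota_l\pi_j$ for $j\neq l$. We prove the following for all $i\le d$, by induction on $|J|$.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} If $i\le|J|$, then $(\pi_j)_j\colon H^i(J)\to\bigoplus_{j\in J}H^i(J\smallsetminus\{j\})$ is injective.
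\item\label{II} $\fm H^i(J)=0$.
\end{enumerate}

For $J=\emptyset$, claim \ref{I} is the vanishing of $h^i(T)$ for $i\le0$. Otherwise, let $\xi$ be in the kernel and fix $l\in J$. As $\pi_l\xi=0$, we can write $\xi=\iota_l\xi'$. For $j\in J\smallsetminus\{l\}$ we have $\iota_l\pi_j\xi'=\pi_j\xi=0$, and $\iota_l$ is injective on $H^{i-1}(J\smallsetminus\{j,l\})$ by \ref{II} and \eqref{eq:ses}. Hence $\pi_j\xi'=0$ for all such $j$, and $\xi'=0$ by \ref{I} for $J\smallsetminus\{l\}$.

If $i\le|J|$, claim \ref{II} follows from \ref{I} and induction. If $|J|<i$, then $y_j$ kills $H^i(J)$ automatically for $j\in J$, and by \eqref{star} for $j\notin J$. This completes the induction.

By \ref{II} and \eqref{eq:ses}, every $\pi_j$ is surjective in degrees $i\le d$. Hence $H^i(\uy;T)\to h^i(T)$ is a surjection onto a $k$-vector space for every $i$. The Koszul complex on $\uy$ resolves $k$ over $A$, so this surjection is the map
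\[
\Hom_{D(A)}(k[-i],T)\to h^i(T),\qquad f\mapsto h^i(f)(1).
\]
Lifting a basis of each $h^i(T)$ gives an isomorphism $\bigoplus_ih^i(T)[-i]\to T$ in $D(A)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Weak $F$-nilpotence enters only through Lemma \ref{lem:dict}\ref{d2}, which shows that it implies the condition
\begin{equation}\tag{E}\label{E}
\qs=\qt\quad\text{for every system of parameters.}
\end{equation}
Theorem \ref{thm:A} is therefore contained in the following statement.

\begin{thm}\label{thm:main}
In the setting of Theorem \ref{thm:A}, condition \ref{d} implies \ref{c}, and
\[
\text{\ref{a}}\iff\text{\ref{b}}\iff\text{\ref{c} and \eqref{E}}\iff\text{\ref{d} and \eqref{E}}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:finite} we may assume that the cohomology of $T$ has finite length. Given $\ux$ and $s$, we can then replace $x_{s+1},\dots,x_d$, in this order, by high powers so as to arrange that
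\begin{equation}\label{eq:deep}
x_{t+1}H^j_t=0\qquad\text{for all $j$ and all $s\le t<d$.}
\end{equation}

\emph{Assume \ref{d}.} After lifting $\ux$ to $A$, we may compute each $H^i_s$ from a complex of $k$-vector spaces, so $\fm H^i_s=0$. In particular $\fm$ kills $H^d_d\cong\qt/\fq$, which gives \ref{c}. Moreover every $\ux$ is split. If \eqref{E} holds as well, Proposition \ref{prp:count}\ref{c1} and \ref{c2} give \ref{a} and \ref{b}.

\emph{Assume \ref{a} or \ref{b}.} Put $\delta=\ell(\qt/\qs)$. By Proposition \ref{prp:count},
\[
e(\fq)-\ell(R/\qs)=a^d_{d-1}-\delta\le b^d_{d-1},\qquad
\ell(\qs/\fq)=a^{d-1}_{d-1}+a^d_{d-1}-\delta\le b^{d-1}_{d-1}+b^d_{d-1}.
\]
Both bounds are attained. Indeed, $N$ has finite length, so Lemma \ref{lem:union} provides an $\ux$ with $N_{\ux}=N$. Passing to powers as in \eqref{eq:deep}, with $s=0$, keeps this equality and makes $\ux$ split.

Whichever quantity is constant must therefore equal its bound for every $\ux$. In either case $\delta=0$ and $a^d_{d-1}=b^d_{d-1}$ for every $\ux$. The first equality is \eqref{E}. The second gives \ref{d}, by Propositions \ref{prp:count}\ref{c3} and \ref{prp:split}.

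\emph{Assume \ref{c} and \eqref{E}.} Fix $\ux$ and $0\le s<i\le d$. Arrange \eqref{eq:deep}, which does not change $H^i_s$. For $s\le t<d$, the sequence \eqref{eq:ses} now shows that $H^j_t$ is a submodule of $H^{j+1}_{t+1}$ and a quotient of $H^j_{t+1}$. Since $0\le d-i\le d-s$, it follows that $H^i_s$ is a subquotient of $H^d_d\cong\qt/\fq=\qs/\fq$. Hence $\fm H^i_s=0$. So the original $\ux$ satisfies \eqref{star}, and Proposition \ref{prp:split} gives \ref{d}.
\end{proof}

The two supplementary assertions in \cite[Theorems 3.9 and 4.1]{GMMQS26} follow at once.

\begin{cor}
Let $R$ be as in Theorem \ref{thm:A}.
\begin{enumerate}[label=(\roman*)]
\item If $R$ is $F$-Buchsbaum, then it is Buchsbaum.
\item If $R$ is Cohen--Macaulay, then \ref{a}--\ref{d} hold if and only if $\fm\fQ^F\subseteq\fQ$ for some parameter ideal $\fQ\subseteq\bigcap_\fq(\fq:\fq^F)$.
\end{enumerate}
\end{cor}

\begin{proof}
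For (i), note that $\ell(R/\fq)-e(\fq)$ is the difference of the quantities in \ref{b} and \ref{a}.

In (ii), $R$ is weakly $F$-nilpotent and $T\cong N[-d]$, so Lemma \ref{lem:dict} gives $\fq^F/\fq\cong(0:_N\fq)$. Hence $\bigcap_\fq(\fq:\fq^F)=\Ann N$, and $\fQ^F/\fQ\cong N$ for every parameter ideal $\fQ\subseteq\Ann N$. The stated condition thus says that $\fm N=0$, which is \ref{d}.
\end{proof}

\section{An example}\label{sec:ex}

We show that $D(A)$ cannot be replaced by $D(R)$ in Theorem \ref{thm:A}. The underlying phenomenon is classical: over a singular ring, the maps $\operatorname{Ext}^i_R(k,M)\to H^i_\fm(M)$ with $i<\dim M$ need not be surjective for a Buchsbaum module $M$ \cite{Got90}.

\begin{xmp}[An $F$-finite, weakly $F$-nilpotent, $F$-Buchsbaum domain whose $F$-truncation is not a complex of vector spaces in $D(R)$]\label{ex}
Let $k=\overline{\mathbb F}_2$ and $g=st(s+t)$. Let $C\subseteq\mathbb P^1_{s,t}\times\mathbb P^1_{u,v}$ be the curve
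\[
t^3u^3+s^3u^2v+gv^3=0.
\]
The partial derivatives $s^2u^2v+t^2v^3$, $t^2u^3+s^2v^3$, $t^3u^2$ and $s^3u^2+gv^2$ have no common zero, so $C$ is smooth of genus $4$. The elements $z=t^3u/v$ and $w=gv/u$ satisfy
\begin{equation}\label{eq:rel}
z^2=s^3z+t^3w,\qquad zw=t^3g,\qquad w^2=g(z+s^3).
\end{equation}
They are therefore integral over $P=k[s,t]$, and lie in degree $3$ of the normal graded domain $B=\bigoplus_{n\geq0} H^0(C,\mathcal O_C(n,0))$. The ideal sheaf sequence of $C$ gives $\dim_kB_n=n+1+2\max(n-2,0)$. Since $1,z,w$ are linearly independent over $P$, we get $B=P\oplus Pz\oplus Pw$. Let $S=\bigoplus_nB_{2n}$, with the grading of $B$.

\emph{The Frobenius action.} The module $H:=H^2_{S_+}(S)$ is the even part of $H^2_{(s,t)}(B)$. It vanishes in positive degrees, and $H_0$ has the basis
\[
\alpha_1=\Bigl[\frac z{s^2t}\Bigr],\quad\alpha_2=\Bigl[\frac z{st^2}\Bigr],\quad\alpha_3=\Bigl[\frac w{s^2t}\Bigr],\quad\alpha_4=\Bigl[\frac w{st^2}\Bigr].
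\]
By \eqref{eq:rel}, Frobenius acts by $\alpha_1\mapsto\alpha_2\mapsto\alpha_3\mapsto\alpha_1$ and $\alpha_4\mapsto\alpha_2$.

For $n>0$ we have $H_{-2n}=H^1(C,L^{-1})$, where $L=\mathcal O_C(2n,0)$ has degree $6n$. The exact sequence $0\to\mathcal O_C\to F_*\mathcal O_C\xrightarrow{\mathrm d}F_*\omega_C$ shows that the kernel of Frobenius on this space is a subquotient of $H^0(C,\omega_C\otimes L^{-2})$. The latter is zero because $6-12n<0$. Consequently $0^F_H=k\eta$, where $\eta=\alpha_1+\alpha_4$ is the class of $c=(tz+sw)/(s^2t^2)$.

\emph{The ring.} Set $W=P_4\oplus\langle sz,\,tw,\,tz+sw\rangle$. This is a hyperplane of $S_4$ that does not contain $sw$. Since $S_2=P_2$, the subspace
\[
R'=k\oplus S_2\oplus W\oplus S_6\oplus S_8\oplus\cdots
\]
is a subring of $S$. Its localization $(R,\fm)$ at $R'_+$ is an $F$-finite excellent domain of dimension $2$. We have $H^2_\fm(R)=H$ and $N=k\eta$. Also $H^1_\fm(R)=S/R'\cong k$ lies in degree $4$, so Frobenius kills it and $R$ is weakly $F$-nilpotent. The \v Cech complex on $s^2,t^2$ shows that $\RG R$ is represented by
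\[
U:=R[1/t^2]/R\xrightarrow{\ \partial\ }R[1/(s^2t^2)]\big/R[1/s^2]
\]
in degrees $1$ and $2$. Then $T$ is represented by the subcomplex $U\to\partial U+Rc$, and $\ker\partial=S/R'$.

\emph{$T$ splits in $D(A)$.} Choose homogeneous algebra generators $y_1=s^2$, $y_2=st$, $y_3=t^2$, $y_4,\dots,y_n$ of $R'$, with $\deg y_j\ge4$ for $j\ge4$. Let $A$ be the corresponding localized polynomial ring. As $H$ vanishes in positive degrees, there are homogeneous $\mu_j\in U$ of degree $\deg y_j$ with $\partial\mu_j=y_jc$. We may take
\[
\mu_1=(tz+sw)/t^2,\qquad\mu_2=w/t,\qquad\mu_3=0.
\]
The elements $y_i\mu_j+y_j\mu_i$ lie in $\ker\partial$, and we claim that they vanish. For $i<j\le3$ they are represented by $sz$, $tz+sw$ and $tw$, which lie in $W$. For $i<j$ with $j\geq4$ they have degree at least $6$, where $\ker\partial$ is zero.

So $c+\sum e_j\mu_j$ is a cocycle of $K(\uy;T)$ lifting $\eta$. The generator of $\ker\partial$ is a cocycle of $K(\uy;T)$ too, being killed by $\fm$. The last paragraph of the proof of Proposition \ref{prp:split} now gives \ref{d}. By Theorem \ref{thm:A}, the ring $R$ satisfies \ref{a}, \ref{b} and \ref{c}.

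\emph{$T$ does not split in $D(R)$.} If it did, some morphism $k[-2]\to T$ in $D(R)$ would send $1$ to $\eta$. Represent it by a chain map on a free resolution $\cdots\to R^n\xrightarrow{\uy}R$ of $k$. After a homotopy, we may assume that $1\in R$ goes to $c$. The basis of $R^n$ then goes to elements $\mu_j'\in U$ with $\partial\mu'_j=y_jc$, and $\sum r_j\mu'_j=0$ whenever $\sum r_jy_j=0$ in $R$. Each $\mu'_j-\mu_j$ lies in $\ker\partial$ and so is killed by $\fm$. The relation $y_2^2=y_1y_3$ therefore gives
\[
0=y_2\mu_2'-y_1\mu_3'=y_2\mu_2-y_1\mu_3=sw\quad\text{in }U.
\]
This contradicts $sw\notin R$.
\end{xmp}

\end{document}
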